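# Summation and Stokes classification of nonlinear q-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauloy's algebraic summation and his q-Malgrange–Sibuya theorem concern linear q-difference systems with integral slopes. We extend both to nonlinear equations with rational slopes. We first prove that every formal solution of an analytic q-difference equation is a convergent function of finitely many solutions of linear equations. We then construct, in every direction, a summation morphism on the field of all such formal solutions. Finally, we classify nonlinear systems with positive slopes by the cohomology of a finite-dimensional Stokes sheaf.

## 1. Introduction

Fix $q\in\mathbb C$ with $|q|>1$, and a value of $\log q$. Put
$$p=1/q,\quad \tau f(z)=f(pz),\quad K=\mathbb C(\{z\}),\quad \hat K=\mathbb C((z)),\quad E=\mathbb C^*/q^{\mathbb Z}.$$
The equation $\tau y=z^\mu y$ has slope $\mu$, as in [S1].

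### 1.1. Previous results

**Linear equations.** For integral slopes, Sauloy [S1] summed formal gauge transformations along generic divisors of $E$. He identified the isoformal analytic classes with $H^1$ of a Stokes sheaf. Ramis, Sauloy and Zhang [RSZ] developed the full analytic theory, and [RS] proved compatibility with tensor products.

Sauloy [S3] extended the cohomological classification to rational slopes, without extending the explicit Stokes operators. For rational slopes there are also q-Borel–Laplace sums [MZ, Dr] and explicit constructions for two slopes [Bu, DE]. Multiplicativity of q-Borel–Laplace summation is studied in a special case in [DZ].

**Nonlinear equations.** Zhang proved that formal solutions have q-Gevrey growth [Z1], and discussed the need for theta-transseries [Z2]. Menous [Me] classified the scalar equations $zy(qz)=y+b(y,z)$ with $b(0,0)=\partial_yb(0,0)=0$.

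Favre's classification of contracting rigid germs [Fa] contains polynomial normal forms for scalar first-order equations of positive slope. Ruggiero's extension to higher dimension [Ru] does not normalize such systems when there are two or more unknowns. Asymptotic solutions and Stokes phenomena have been obtained for particular q-Painlevé equations [Jo, JO, Ho].

I know of no earlier summation theorem for general nonlinear equations, and no Stokes classification of nonlinear systems in higher dimension.

### 1.2. Definitions

For $\hat y\in\hat K^n$, let $\hat y_{\le N}$ be its truncation at degree $N$. Set
$$w_N=z^{-N}(y-\hat y_{\le N}),\qquad \mathcal O_{\hat y}=\bigcup_{N\ge0}\mathbb C\{z,w_N\}[1/z].$$
The union is increasing, since $w_N=z(w_{N+1}+\text{const})$. Its elements are the *analytic germs along $\hat y$*. It contains $K[y]$ and, if $\hat y$ has no pole, all holomorphic germs at $(0,\hat y(0))$.

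Since $\hat w_N:=w_N(\hat y)$ lies in $z\mathbb C[[z]]^n$, each germ $f$ has a value $f(\hat y)\in\hat K$. Write $K\langle\hat y\rangle$ for the set of these values. Call $\hat y$ *(analytically) independent* if $f(\hat y)=0$ implies $f=0$.

Let $\mathcal N$ be the set of $\hat f\in\hat K$ such that $(\hat f,\tau\hat f,\dots,\tau^n\hat f)$ is dependent for some $n$. Thus $\mathcal N$ consists of the formal solutions of all nontrivial analytic q-difference equations. Let $\mathcal H\subset\mathcal N$ be the $K$-algebra of solutions of nontrivial linear equations over $K$.

A *system* is a pair $(\hat y,F)$ with
$$F\in\mathcal O_{\hat y}^n,\qquad \tau\hat y=F(\hat y),\qquad \det F'(\hat y)\ne0,$$
where $F'=\partial F/\partial y$. Its *slopes* are those of the linear system $\tau Y=F'(\hat y)Y$.

A *direction* is a number $c\in\mathbb C^*$ with a chosen logarithm. Let $\Delta_c(z)$ be the distance between the classes $\bar z,\bar c\in E$, for a fixed flat metric. For $0<\kappa<1$, put
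$$\Omega_\kappa=\{\,0<|z|<\kappa,\ \ \Delta_c(z)>\exp(-\kappa\log^2|z|)\,\}.$$
Near $0$, this omits only very small neighbourhoods of the points $cq^{-j}$. Let $\mathcal A_c$ be the algebra of functions that are holomorphic on some $\Omega_\kappa$ and have there a uniform asymptotic expansion in $\hat K$ as $z\to0$. We identify functions that agree on a smaller $\Omega_\kappa$. The operator $\tau$ acts on $\mathcal A_c$.

### 1.3. New results

**Theorem A (reduction to linear equations).** For every system $(\hat y,F)$ there is an analytically independent tuple $\hat\phi\in\mathcal H^m$ such that
$$K\langle\hat y\rangle=K\langle\hat\phi\rangle,\qquad K\langle\hat y\rangle\cap\mathcal H=K[\hat\phi].$$
Here $m$ is at most the number of positive slopes, counted with multiplicity. The set $\mathcal N$ is a field. It consists exactly of the series
$$z^{-k}H(z,\hat u_1,\dots,\hat u_m),\qquad H\text{ a convergent power series},\quad \hat u_i\in\mathcal H\cap z\mathbb C[[z]].$$

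**Theorem B (summation).** For every direction $c$ there is a $K$-algebra morphism $S_c:\mathcal N\to\mathcal A_c$, commuting with $\tau$, such that $S_c\hat f$ is asymptotic to $\hat f$. It has the following properties.

1. For $\hat y\in\mathcal N^n$ and $f\in\mathcal O_{\hat y}$, we have $S_c(f(\hat y))=f(S_c\hat y)$. In particular, $S_c\hat f$ satisfies every analytic q-difference equation satisfied by $\hat f$.
2. Let $\hat f=\sum_{j\ge0}f_jz^j\in K\langle\hat y\rangle$, where $(\hat y,F)$ is a system with smallest positive slope $\mu$. For each $\varepsilon>0$ there are $C,\rho>0$ such that, for all $N\ge0$,
$$\Big|S_c\hat f(z)-\sum_{j<N}f_jz^j\Big|\le C^{N+1}|q|^{N^2/(2\mu)}|z|^N\qquad(0<|z|<\rho,\ \Delta_c(z)\ge\varepsilon).$$
3. For $\hat f\in\mathcal H$, the sum is single-valued and meromorphic on a punctured disc, with poles of bounded order on $cq^{\mathbb Z}$. For linear systems with integral slopes, $S_c$ gives Sauloy's sum along $D_{ij}=(\mu_i-\mu_j)[\bar c]$ whenever this divisor is allowed in the sense of [S1].

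For the classification, write $g^\tau(z,y)=g(pz,y)$. An *analytic isomorphism* $(\hat y,F)\to(\hat y_1,F_1)$ is a germ $g\in\mathcal O_{\hat y}^n$ with
$$g(\hat y)=\hat y_1,\qquad \det g'(\hat y)\neq0,\qquad g^\tau\circ F=F_1\circ g.$$
As in the linear theory, poles in $z$ are allowed. *Formal isomorphisms* are defined in the same way with $g\in\hat K[[y-\hat y]]^n$.

Give variables $u_1,\dots,u_n$ positive rational weights $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$. A *homogeneous model* is a system $(0,F_0)$ such that $F_0$ is a polynomial automorphism over $K$, its $i$-th component is homogeneous of weight $\mu_i$, and its linear part on the variables of each weight $\mu$ has the single slope $\mu$.

Let $G$ be the unipotent group of polynomial maps
$$u_i\longmapsto u_i+\sum_{k\in\mathbb N^n,\ k\cdot\boldsymbol\mu<\mu_i}g_{ik}u^k,$$
where $k=0$ is included. The *Stokes sheaf* $\Lambda$ on $E$ has as sections over $U$ the maps of this form that satisfy $g^\tau\circ F_0=F_0\circ g$, with coefficients holomorphic near $0$ on the preimage of $U$.

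Let $\mathcal F(F_0)$ be the set of systems equipped with a formal isomorphism $\hat g$ from $(0,F_0)$. Two such objects are identified when $\hat g_1\circ\hat g^{-1}$ is analytic.

**Theorem C (nonlinear q-Malgrange–Sibuya theorem).**

1. Every system whose slopes are all positive is analytically isomorphic to a polynomial system $\tau y=(F_0\circ a)(y)$, with $F_0$ a homogeneous model and $a\in G(K)$. There is a unique formal isomorphism $\hat g_a\in G(\hat K)$ from $F_0$ to this polynomial system.
2. The cocycles $(S_c\hat g_a)^{-1}\circ S_{c'}\hat g_a$ define a bijection
$$\mathcal F(F_0)\simeq H^1(E,\Lambda).$$
3. Cover $E$ by $E\setminus\{\bar c\}$ and a small disc about $\bar c$. Every class has exactly one cocycle $\exp X$ with $X$ in an explicit vector space of polar parts at $\bar c$. This space has dimension
$$\sum_{i=1}^n\ \sum_{k\in\mathbb N^n}\max(0,\ \mu_i-k\cdot\boldsymbol\mu).$$

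The terms with $|k|=1$ give the linear dimension formula of [RSZ]. For slopes $(1,3)$, the linear problem has 2 moduli and the nonlinear problem has 7.

**Example.** The q-Painlevé I equation $w(qz)w(z)^2w(z/q)=w(z)-z$ has the "quicksilver" formal solution $\hat w=z+z^4+\cdots$, with slopes $\pm3$ [Jo]. Theorem A and Proposition 9 below give $\hat w=z^{-k}H(z,\hat u)$, where the single series $\hat u$ solves an equation $\tau\hat u=\alpha\hat u+\beta$ over $K$. Theorem B sums $\hat w$ to an actual solution.

Theorems A and B have no hypothesis on slopes or resonances. Theorem C requires positive slopes. Nonlinear sums are not claimed to extend meromorphically into the omitted neighbourhoods.

Several tools have earlier sources. The substitution $y=\hat y_{\le N}+z^Nw$ is used as in [Ma, Z1]. Lemma 7 uses the Hadamard–Perron graph transform. Lemma 8 adapts the idea of sub-resonance normal forms [GK]. Choosing one preferred cocycle in each class follows the model of [LR].

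## 2. Linear equations with rational slopes

A *module* is a finite-dimensional $K$-space $M$ with a bijective $\tau$-semilinear map $\Phi$. Solutions are fixed vectors of $\Phi$, so $\tau Y=AY$ corresponds to $\Phi=A^{-1}\tau$.

Put $K_r=\mathbb C(\{s\})$, with $s^r=z$, $p_r=p^{1/r}$ and $\tau s=p_rs$. A module is *isoclinic of slope $d/r$* if over $K_r$ it has a matrix $A=s^dC$ with $C$ constant. It suffices that $C$ be holomorphic and invertible at $0$. A *pure* module is a direct sum of isoclinic modules.

We use the following standard facts ([S2], [RSZ, Ch. 2]).

**(L1)** Every module has a unique filtration by submodules $M^{\ge\mu}$ whose graded piece of index $\mu$ is isoclinic of slope $\mu$. The functor $\operatorname{gr}$ is faithful, exact and compatible with tensor products. Slopes add under tensor product and change sign under duality.

**(L2)** There is a unique isomorphism $\hat\Gamma_M:\operatorname{gr}M\otimes\hat K\to M\otimes\hat K$ inducing the identity on graded pieces. It is functorial and compatible with tensor products. The functor $\otimes\hat K$ is an equivalence from pure modules to all modules over $\hat K$.

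Let $\mathcal V(M)$ be the vector bundle on $E$ whose sections over $U$ are the solutions holomorphic near $0$ on the preimage of $U$. Let $\mathcal R$ be the ring of germs of holomorphic functions on punctured discs about $0$. Fix a direction $c$.

**Lemma 1.** Let $M$ be isoclinic of slope $\delta>0$, and put $\mathcal V=\mathcal V(M)$.

(a) Let $\mathcal V^\circ_{\bar c}$ be the space of germs of sections on punctured neighbourhoods of $\bar c$. There is a space $W(M)$ of meromorphic germs, functorial in $M$ and of dimension $\delta\dim M$, such that
$$\mathcal V^\circ_{\bar c}=\mathcal V_{\bar c}\oplus W(M)\oplus\mathcal V(E\setminus\{\bar c\}).$$

(b) The map $\Phi-1$ is bijective on $M\otimes\hat K$ and on $M\otimes(\mathcal R/K)$.

*Proof.* Write $\delta=d/r$ in lowest terms, and put $\zeta=e^{2\pi i/r}$. Let $C$ be an automorphism of a complex vector space $V$, with spectrum in
$$\Sigma=\{\,|p_r|<|\lambda|\le1,\ 0\le\arg\lambda<2\pi/r\,\}.$$
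Let $I(V,C)$ be the system $\tau Y=s^dCY$ on $V\otimes K_r$, regarded as a module over $K$. We first check that these describe all isoclinic modules of slope $\delta$ (compare [PR]).

A $K$-linear map $I(V,C)\to I(V',C')$ has a unique expression $Y\mapsto\sum_{j=0}^{r-1}P_j(s)Y(\zeta^js)$. It is a morphism exactly when $P_j(p_rs)\zeta^{jd}C=C'P_j(s)$ for all $j$. Comparing Laurent coefficients and spectra, we see that only the constant term of $P_0$ can be nonzero. So morphisms are the constant maps intertwining $C$ and $C'$.

Now write $M\otimes K_r$ with matrix $s^dC_1$ on $V_1\otimes K_r$. Multiplying generalized eigenspaces by powers of $s$, we put the spectrum of $C_1$ in $|p_r|<|\lambda|\le1$. The Galois generator acts by $Y\mapsto\gamma Y(\zeta s)$. The same comparison shows that $\gamma$ is constant and $C_1\gamma=\zeta^d\gamma C_1$. Hence $V_1=\bigoplus_{j=0}^{r-1}\gamma^jV$, where $V$ is the part with spectrum in $\Sigma$. Projection onto $V\otimes K_r$ identifies the Galois invariants $M$ with $I(V,C_1|_V)$.

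(a) The bundle $\mathcal V$ is the direct image of the bundle of $s^dC$ under the covering $\mathbb C^*/p_r^{\mathbb Z}\to E$, $s\mapsto s^r$. Its germs at $\bar c$ are therefore families of $V$-valued germs at the points $\zeta^jb$, where $b=c^{1/r}$. Let $e_i$ be the family equal to $(s-b)^{-i}$ at $b$ and to zero at the other points.

For $V=\mathbb C$ and $C=\lambda$, the bundle upstairs is a line bundle $\mathcal L_\lambda$ of degree $-d$. The natural map $\langle e_1,\dots,e_m\rangle\to H^1(\mathcal L_\lambda)$ has kernel $H^0(\mathcal L_\lambda(mb))$ and cokernel $H^1(\mathcal L_\lambda(mb))$. By Riemann–Roch it is injective for $m=d-1$ and surjective for $m=d+1$. For $m=d$ it is bijective exactly when $\mathcal L_\lambda(db)$ is nontrivial. Hence
$$W_\lambda=\begin{cases}\langle e_1,\dots,e_d\rangle&\text{if }\mathcal L_\lambda(db)\text{ is nontrivial},\\ \langle e_1,\dots,e_{d-1},e_{d+1}\rangle&\text{otherwise}\end{cases}$$
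maps isomorphically onto $H^1(\mathcal L_\lambda)$.

In general put $W(M)=\bigoplus V_\lambda\otimes W_\lambda$, where the $V_\lambda$ are the generalized eigenspaces of $C$. This is functorial by the description of morphisms. Induction along a $C$-stable flag shows that $H^0(E,\mathcal V)=0$ and that $W(M)$ maps isomorphically onto
$$H^1(E,\mathcal V)=\mathcal V^\circ_{\bar c}\big/\big(\mathcal V_{\bar c}+\mathcal V(E\setminus\{\bar c\})\big).$$
This proves (a).

(b) We have $\Phi^{-1}(s^{-k}v)=p_r^{k-d}s^{d-k}Cv$. So $\Phi^{-1}$ raises the valuation, which proves the formal statement.

Modulo $V\otimes\mathbb C\{s\}$, the elements of $M\otimes\mathcal R$ are the series $\sum_{k\ge1}v_ks^{-k}$ that are entire in $1/s$. For the norm $\sum|v_k|\rho^k$, the operator $\Phi^{-1}$ has norm at most $\|C\|\rho^{-d}$, which is less than $1$ for all large $\rho$. The Neumann series therefore inverts $1-\Phi^{-1}$. Both this operator and its inverse preserve the finite sums. Passing to the quotient by finite sums proves (b). ∎

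Let $\mathfrak g=\bigoplus_{\delta>0}\mathfrak g_\delta$ be a pure module with positive slopes and a $\Phi$-equivariant Lie bracket. It is a graded nilpotent Lie algebra. In this section put
$$G=\exp\mathfrak g,\qquad \Lambda=\exp\mathcal V(\mathfrak g),\qquad W(\mathfrak g)=\bigoplus W(\mathfrak g_\delta).$$
For $a\in G(K)$, the holomorphic solutions of $\Phi(t)=at$ form a right $\Lambda$-torsor $\mathcal T_a$ on $E$. Local sections exist because $t$ may be prescribed on a small disc and propagated by the equation. Write $a\sim\Phi(g)ag^{-1}$ for $g\in G(K)$.

**Proposition 2.**

(a) Every $\Lambda$-torsor has exactly one section $t_c$ over $E\setminus\{\bar c\}$ which, near $\bar c$, has the form $t_+\exp X$ with $t_+$ a holomorphic section and $X\in W(\mathfrak g)$. The element $X$ is unique.

(b) The maps $a\mapsto\mathcal T_a\mapsto X$ are bijections $G(K)/{\sim}\ \to H^1(E,\Lambda)\to W(\mathfrak g)$.

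(c) The equation $\Phi(t)=at$ has a unique solution in $G(\hat K)$.

*Proof.* The sheaf $\Lambda$ is a successive extension of vector bundles. Its torsors are therefore trivial on noncompact Riemann surfaces. Choose sections $t_0$ near $\bar c$ and $t_1$ away from $\bar c$.

By the Campbell–Hausdorff formula, the degree $\delta$ component of $\log(e^\alpha e^Xe^\beta)$ is $\alpha_\delta+X_\delta+\beta_\delta$ plus an expression in components of smaller degree. Lemma 1(a) and induction give a unique factorization
$$t_0^{-1}t_1=e^\alpha e^Xe^\beta,$$
with $\alpha$ holomorphic at $\bar c$, $X\in W(\mathfrak g)$, and $\beta$ holomorphic away from $\bar c$. This proves (a), with $t_c=t_1e^{-\beta}$. The torsor is glued by $e^X$, so the second map in (b) is bijective.

Similarly,
$$\big(\log(\Phi(g)ag^{-1})\big)_\delta=(\Phi-1)(\log g)_\delta+(\log a)_\delta+\cdots,$$
where the omitted terms are polynomials over $K$ in lower components of $\log g$, $\Phi\log g$ and $\log a$. Lemma 1(b) and induction give (c), together with two further statements:

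- (i) If $a,b\in G(K)$, $g\in G(\mathcal R)$ and $b=\Phi(g)ag^{-1}$, then $g\in G(K)$.
- (ii) For each $a\in G(\mathcal R)$ there is $g\in G(\mathcal R)$ with $\Phi(g)ag^{-1}\in G(K)$.

Equivalent elements have isomorphic torsors, through $t\mapsto gt$. Conversely, let $t\mapsto t'$ be an isomorphism $\mathcal T_a\to\mathcal T_b$. The local products $t't^{-1}$ glue to some $g\in G(\mathcal R)$ with $b=\Phi(g)ag^{-1}$. By (i), $a\sim b$.

Finally, pull a cocycle $e^X$ back to a small punctured disc. As a cocycle of holomorphic $G$-valued functions it is trivial, again by successive extensions. Write it as $t_0^{-1}t_1$. Since it is $\Phi$-invariant, the products $\Phi(t_i)t_i^{-1}$ glue to some $a\in G(\mathcal R)$. By (ii), we may replace $t_i$ with $gt_i$ so that $a\in G(K)$. Then $\mathcal T_a$ has cocycle $e^X$. ∎

Put $\mathbf e_\mu(z)=\exp\big(-\mu\log^2|z|/(2\log|q|)\big)$.

**Proposition 3.** There is a $K$-algebra morphism $S_c:\mathcal H\to\mathcal A_c$ that commutes with $\tau$, satisfies Theorem B(3), and sends $\hat f$ to a function asymptotic to $\hat f$.

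If $\hat Y$ is a formal solution of a module whose positive slopes are at least $\mu>0$, then, for some $k$ and each $\varepsilon>0$,
$$S_c\hat Y-S_{c'}\hat Y=O\big(|z|^{-k}\mathbf e_\mu(z)\big)\quad\text{on }\{\Delta_c,\Delta_{c'}\ge\varepsilon\}.\tag{1}$$

*Proof.* **Splittings.** Given $M$, let $\mathfrak g$ be the part of $\operatorname{End}(\operatorname{gr}M)$ with positive slopes. Split the filtration $K$-linearly. The matrix of $M$ is then $A_0a$, where $A_0$ is the matrix of $\operatorname{gr}M$ and $a\in G(K)$. Here $\Phi(g)=A_0^{-1}\tau(g)A_0$.

Intrinsically, $\mathcal T_a$ is the sheaf of filtered isomorphisms $\mathcal V(\operatorname{gr}M)\to\mathcal V(M)$ inducing the identity on graded pieces. Let $\Gamma_M$ be its section $t_c$, and let $X_M$ be the corresponding polar part. The matrix $\Gamma_M$ is meromorphic, with poles of bounded order on $cq^{\mathbb Z}$.

Since $W$ is functorial, this construction respects isomorphisms. Moreover, $X_M\oplus X_{M'}$ and $X_M\otimes1+1\otimes X_{M'}$ lie in the appropriate spaces $W$. Uniqueness gives
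$$\Gamma_{M\oplus M'}=\Gamma_M\oplus\Gamma_{M'},\qquad\Gamma_{M\otimes M'}=\Gamma_M\otimes\Gamma_{M'}.$$
For a morphism $f:M\to M'$, apply invariance under the automorphism $\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ of $M\oplus M'$. This gives $f\Gamma_M=\Gamma_{M'}\operatorname{gr}f$.

**Definition of the sum.** For a formal solution $\hat Y$ of $M$, the vector $Y_0=\hat\Gamma_M^{-1}\hat Y$ is convergent by (L2). Put $S_c\hat Y=\Gamma_MY_0$. Every element of $\mathcal H$ is $\ell(\hat Y)$ for some $M$, some $\hat Y$ and some $\ell\in M^*$. Set $S_c(\ell(\hat Y))=\ell(S_c\hat Y)$.

To see that this is well defined, it suffices, by taking direct sums, to treat the case $\ell(\hat Y)=0$. For any solution $Y$ we have $(\Phi^j\ell)(Y)=\tau^j(\ell(Y))$. Hence $\hat Y$ is a formal solution of the submodule $\bigcap_j\ker\Phi^j\ell$. By functoriality, $S_c\hat Y$ is a solution of the same submodule, so $\ell(S_c\hat Y)=0$.

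The same identity shows that $S_c$ commutes with $\tau$. Direct sums and tensor products show that it is a $K$-algebra morphism.

Applying the definition to $M\otimes(\operatorname{gr}M)^*$ gives $S_c\hat\Gamma_M=\Gamma_M$. For integral slopes, Sauloy's divisor is allowed exactly when none of the bundles $\mathcal L_\lambda(db)$ occurring in $\mathfrak g$ is trivial. In that case the $(i,j)$ block of $X_M$, and hence of $\Gamma_M$, has poles of order at most $\mu_i-\mu_j$. This property characterizes Sauloy's sum [S1, §3.1].

**Asymptotics.** The vector $Y_0$ lies in the summand of slope $0$. So $Z=S_c\hat Y-Y_0$ and $\hat Z=\hat Y-Y_0$ take values in $M^{>0}$. They satisfy the same equation $\tau Z=BZ+b$ over $K$, where $B$ has slopes at least $\mu$.

Triangularize $B$ over some $K_r$ and rescale the blocks by powers of $s$. This gives an invertible matrix $P$ over $K_r$ with $\tau(P)BP^{-1}=O(|z|^\mu)$. The norms $\|v\|_z=\max_{s^r=z}|P(s)v|$ are comparable to $|v|$ up to fixed powers of $|z|$, and
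$$\|B(z)v\|_{pz}\le\text{const}\,|z|^\mu\|v\|_z.\tag{2}$$
Fix a small fundamental annulus $|p|\rho<|z_0|\le\rho$. Iterating (2), every solution $v$ of the homogeneous equation satisfies
$$|v(z)|\le\text{const}\,|z|^{-k}\mathbf e_\mu(z)\,|v(z_0)|,\qquad z=p^jz_0,\ j\ge0.\tag{3}$$
This proves (1).

Let $Z^*$ be the possibly discontinuous solution of $\tau Z=BZ+b$ that vanishes on the fundamental annulus. Given $N$, take a sufficiently long truncation $Z'$ of $\hat Z$, and put $\eta(z)=|z|^{-N}\|Z^*(z)-Z'(z)\|_z$. By (2), $\eta(pz)\le\frac12\eta(z)+O(1)$ for small $z$. As $\eta$ is bounded on compact annuli, it is bounded. Thus $Z^*$ is uniformly asymptotic to $\hat Z$.

On the fundamental annulus, $Z=O(\Delta_c^{-l})$ for some $l$. Apply (3) to $Z-Z^*$. This difference is $O(|z|^N)$ on $\Omega_\kappa$ for every $N$, provided $l\kappa<\mu/(2\log|q|)$. ∎

## 3. Germs along a formal solution

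We have $\mathbb C[[z,w_N]]=\mathbb C[[z]][[w_N-\hat w_N]]$ and $w_N-\hat w_N=z^{-N}(y-\hat y)$. Taylor expansion therefore embeds $\mathcal O_{\hat y}$ in $\hat{\mathcal O}_{\hat y}:=\hat K[[y-\hat y]]$. A convergent series that is polynomial in $w_N$ has convergent coefficients. Hence
$$\mathcal O_{\hat y}\cap\hat K[y]=K[y].\tag{4}$$

Let $f=z^{-a}H(z,w_{N_0})$. For $N\ge N_0$ we have $w_{N_0}-\hat w_{N_0}=z^{N-N_0}(w_N-\hat w_N)$. Taylor's formula gives, with $k=a+2N_0$ independent of $N$,
$$z^{-N}\big(f(y)-f(\hat y)\big)\equiv f'(\hat y)(w_N-\hat w_N)\pmod{z^{N-k}\mathbb C[[z,w_N]]}.\tag{5}$$

**Lemma 4.**

(a) If $f\in\mathcal O_{\hat y}^m$ and $g\in\mathcal O_{f(\hat y)}$, then $g\circ f\in\mathcal O_{\hat y}$. A germ with nonzero value is a unit, so $K\langle\hat y\rangle$ is a field.

(b) If $f\in\mathcal O_{\hat y}^n$ and $\det f'(\hat y)\neq0$, composition with $f$ is an isomorphism $\mathcal O_{f(\hat y)}\to\mathcal O_{\hat y}$. We then call $f$ a *coordinate system*.

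(c) If $y\in\mathcal A_c^n$ is asymptotic to $\hat y$ and $f\in\mathcal O_{\hat y}$, then $f(y)$ belongs to $\mathcal A_c$ and is asymptotic to $f(\hat y)$. This substitution respects composition.

*Proof.* By (5), $f(y)-f(\hat y)$ is divisible in $\mathbb C[[z,w_N]]$ by any prescribed power of $z$ once $N$ is large. Thus, for fixed $L$ and large $N$, the entries of $z^{-L}(f-f(\hat y)_{\le L})$ lie in $z\mathbb C\{z,w_N\}$. They can be substituted in any convergent series. Likewise, a germ with nonzero value is a power of $z$ times a unit of $\mathbb C\{z,w_N\}$ for large $N$. This proves (a).

For (b), multiply $f$ by a matrix in $GL_n(K)$ so that $f'(\hat y)\equiv I\bmod z$. Then (5) gives $z^{-N}(f-f(\hat y)_{\le N})\equiv w_N\bmod z$ for all large $N$. Apply the ordinary inverse function theorem for each such $N$.

For (c), note that $w_N(y(z))$ tends to $0$ and is asymptotic to $\hat w_N$. ∎

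**Lemma 5.** If a tuple $\hat a$ is independent, $\hat b\in\hat K$, and $(\hat a,\hat b)$ is dependent, then $\hat b\in K\langle\hat a\rangle$.

*Proof.* Let $(v,w)$ be the coordinates $w_N$ attached to $(\hat a,\hat b)$. Take a nonzero convergent $H(z,v,w)$ vanishing at $(\hat v,\hat w)$. Expand it in powers of $w$. Independence of $\hat a$ shows that $H(z,\hat v,w)\ne0$. Hence some $w$-derivative of $H$ does not vanish at $(\hat v,\hat w)$.

Replacing $H$ by a derivative, assume that $H$ vanishes there and $\partial_wH$ does not. Then $(a,H)$ is a coordinate system. So $b=h(a,H)$ for some germ $h$, and $\hat b=h(\hat a,0)$. ∎

Lemmas 4(a) and 5 show that $K\langle\cdot\rangle$ is a closure operation with the Steinitz exchange property. Every tuple therefore has a *basis*, that is, an independent subtuple generating the same field. Also, any $n+1$ elements of $K\langle\hat y_1,\dots,\hat y_n\rangle$ are dependent.

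**Lemma 6.** If $(\hat y,F)$ is a system, then $L=K\langle\hat y\rangle$ satisfies $\tau L=L$. Conversely, if $\hat x$ is independent and $\tau K\langle\hat x\rangle=K\langle\hat x\rangle$, then $\hat x$ is the formal solution of a system. The set $\mathcal N$ is the directed union of these fields.

*Proof.* The first statement follows from Lemma 4(b). For the second, write $\tau\hat x=F_1(\hat x)$ and $\hat x=F_2(\tau\hat x)$. Independence gives $F_2\circ F_1=\mathrm{id}$, so $F_1'(\hat x)$ is invertible.

If $\hat f\in L$, then $\hat f,\dots,\tau^n\hat f$ are dependent, so $\hat f\in\mathcal N$. Conversely, given $\hat f\in\mathcal N$, take the least $n$ for which these elements are dependent. Then $\hat x=(\hat f,\dots,\tau^{n-1}\hat f)$ and $\tau\hat x$ are independent. Lemma 5 gives $\tau^n\hat f\in K\langle\hat x\rangle$ and $\hat f\in K\langle\tau\hat x\rangle$, so these two fields are equal. Products of systems show that the union is directed. ∎

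## 4. Normal forms and proof of Theorem A

A system defines a $\tau$-semilinear ring automorphism $Tf=f^\tau\circ F$ of $\mathcal O_{\hat y}$ and of $\hat{\mathcal O}_{\hat y}$. It satisfies $(Tf)(\hat y)=\tau(f(\hat y))$.

**Ramification.** Substituting $z=s^r$ multiplies slopes by $r$. Since $\mathbb C\{s,w\}=\bigoplus_{j=0}^{r-1}s^j\mathbb C\{z,w\}$, it replaces $\mathcal O_{\hat y}$ by $\mathcal O_{\hat y}\otimes_KK_r$. In particular, it does not affect independence.

**Preparation.** Suppose the slopes $\mu_i$ are integers, and put $z^{\boldsymbol\mu}=\operatorname{diag}(z^{\mu_i})$. We claim that there are coordinates $x$, with value $\hat x\in z\mathbb C[[z]]^n$, in which
$$Tx=z^{\boldsymbol\mu}C\big(x+zg(z,x)\big),\qquad g\in\mathbb C\{z,x\}^n,\tag{6}$$
where $C$ is constant, commutes with $z^{\boldsymbol\mu}$, and satisfies $\|C^{-1}\|\le1/4$ in the maximum norm.

Fix $l>\max(0,\mu_1,\dots,\mu_n)$. By (L2), a formal gauge transformation takes $F'(\hat y)$ to a block-diagonal matrix $z^{\boldsymbol\mu}C_0$. Use a long truncation of it as a linear change of coordinates. We may then assume $F'(\hat y)\equiv z^{\boldsymbol\mu}C_0\bmod z^l$.

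For large $N$, put $x=z^{-N}(y-\hat y_{\le N+l})$ and $C=p^{-N}C_0$. Formula (5) gives
$$Tx-\tau\hat x\equiv z^{\boldsymbol\mu}C(x-\hat x)\pmod{z^l}.$$
As $\hat x\equiv0\bmod z^l$, this yields (6). The bound on $C^{-1}$ holds for large $N$.

**Lemma 7.** If a system has a slope $\le0$, then $\hat y$ is dependent.

*Proof.* Ramify and use (6). Write $x=(u,v)$, where $u$ collects the coordinates of positive slope and may be empty. The equations take the form
$$Tu=z\,a(z,u,v),\qquad v=B(z)\,Tv+z\,b(z,u,v).$$
Here $a,b,B$ are holomorphic near a closed polydisc of radius $\rho\le1$, and $\|B\|\le1/4$ there.

Consider the holomorphic maps $h(z,u)$ on $\{|z|<\varepsilon,\ |u|<\rho\}$ with $|h|\le\rho$, in the supremum metric. Put
$$\Psi(h)=B(z)\,h\big(pz,\ z\,a(z,u,h(z,u))\big)+z\,b(z,u,h(z,u)).$$
For small $\varepsilon$ we have $|za|\le\rho/2$. On $|u|\le\rho/2$, Cauchy's estimates bound the Lipschitz constant of $h$ in $u$, independently of $h$ and $\varepsilon$. Hence $|\Psi(h)|\le\rho/4+O(\varepsilon)$, and $\Psi$ has Lipschitz constant at most $1/4+O(\varepsilon)$. It therefore has a fixed point $h$. From $h(0,0)=B(0)h(0,0)$ we get $h(0,0)=0$.

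Suppose $e=\hat v-h(z,\hat u)$ is nonzero, with leading term $e_kz^k$, where $k\ge1$. Substitute $\hat u$ in the fixed-point equation and subtract it from the equation for $\hat v$. This gives $e\equiv B\,\tau e\bmod z^{k+1}$. So $e_k=p^kB(0)e_k$, which is impossible. Thus the nonzero germ $v-h(z,u)$ vanishes at the formal solution. ∎

**Lemma 8.** Suppose all $\mu_i$ in (6) are positive. There are coordinates $\phi$ such that
$$T\phi=z^{\boldsymbol\mu}C\big(\phi+zQ(z,\phi)\big),$$
where $Q_i\in\mathbb C\{z\}[\phi]$ contains only monomials $\phi^k$ with $k\cdot\boldsymbol\mu\le\mu_i$.

*Proof.* Use the Banach algebra norm
$$\Big\|\sum a_{jk}z^jx^k\Big\|=\sum|a_{jk}|\varepsilon^j\rho^{|k|},$$
summed over components for vectors. Fix $\rho$ so that $g$ has finite norm for $\varepsilon\le\rho$. Let $e_i$ be the standard basis vectors. Split a vector series as $\xi=\xi_++\xi_-$, where $\xi_+$ contains the monomials $z^jx^ke_i$ with $k\cdot\boldsymbol\mu>\mu_i$. Both projections have norm at most $1$. Put $A=z^{\boldsymbol\mu}C$ and
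$$U\xi=A^{-1}\xi_+\big(pz,A(x+zg)\big),\qquad J(\xi)=\xi_-(z,x+\xi_+)-\xi_-(z,x).$$

If $m=k\cdot\boldsymbol\mu-\mu_i\ge1$, then
$$U(z^jx^ke_i)=p^jz^{j+m}\big(C(x+zg)\big)^kC^{-1}e_i.$$
The components of $C(x+zg)$ have norm at most $\beta\rho$, with $\beta\ge1$ independent of $\varepsilon$. Also $|k|\le m+\mu_i$. So $U$ multiplies the norm of this monomial by at most $\|C^{-1}e_i\|\beta^{\mu_i}(\beta\varepsilon)^m$. Therefore $\|U\|=O(\varepsilon)$.

The series $\xi_-$ has degree at most $\max\mu_i$ in $x$. Hence $J$ is a finite sum of multilinear terms of degree at least two in $\xi$, with bounds independent of $\varepsilon$. On a sufficiently small ball about $0$, of radius independent of $\varepsilon$, it has Lipschitz constant at most $1/4$.

Since $\|zg\|=O(\varepsilon)$, the map
$$\xi\longmapsto zg+U\xi-J(\xi)$$
is a contraction of this ball for small $\varepsilon$. It preserves divisibility by $z$, so its fixed point $\xi$ is divisible by $z$. Then $\phi=x+\xi_+$ is a coordinate system, and
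$$T\phi=A(x+zg+U\xi)=A\big(x+\xi+J(\xi)\big)=A\big(\phi+\xi_-(z,\phi)\big).\qquad∎$$

Call an element *$T$-finite* if it lies in a finite-dimensional $T$-stable subspace, over $K$ in $\mathcal O_{\hat y}$ and over $\hat K$ in $\hat{\mathcal O}_{\hat y}$. Let $\mathcal P\subset\mathcal O_{\hat y}$ be the algebra of $T$-finite elements. It is a union of modules with $\Phi=T$.

Call the negatives of the slopes of these modules their *weights*. For example, $Tf=z^\nu f$ has weight $\nu$. By (L1), $\mathcal P$ has an increasing multiplicative filtration $\mathcal P_{\le\nu}$ by weight.

**Proposition 9.** Suppose all slopes $\mu_i$ are positive rational numbers. There is a coordinate system $\phi$ such that $\mathcal P=K[\phi]$ and $\mathcal P_{\le\nu}$ has basis $\{\phi^k:k\cdot\boldsymbol\mu\le\nu\}$. The $T$-finite elements of $\hat{\mathcal O}_{\hat y}$ form the algebra $\hat K[\phi]$.

*Proof.* First let the slopes be integers, and take $\phi$ from Lemma 8. The span $R_{\le\nu}$ of the stated monomials is $T$-stable. On $R_{\le\nu}/R_{<\nu}$, the matrix of $T$ is $z^\nu$ times a matrix holomorphic and invertible at $0$. So this quotient is isoclinic of weight $\nu$.

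Let $\mathfrak m=(y-\hat y)\subset\hat{\mathcal O}_{\hat y}$. The module $\mathfrak m^j/\mathfrak m^{j+1}=\operatorname{Sym}^j(\mathfrak m/\mathfrak m^2)$ has weights $k\cdot\boldsymbol\mu$ with $|k|=j$. A finite-dimensional $T$-stable subspace $V$ of $\hat{\mathcal O}_{\hat y}$ embeds in $\hat{\mathcal O}_{\hat y}/\mathfrak m^j$ for large $j$. If its weights are at most $\nu$, then
$$\dim V\le\#\{k:k\cdot\boldsymbol\mu\le\nu\}=\dim R_{\le\nu}.$$
Apply this inequality to $V+R_{\le\nu}\otimes\hat K$. It gives $V\subset R_{\le\nu}\otimes\hat K$. Together with (4) in the coordinates $\phi$, this proves all the claims for integral slopes.

In general, ramify so that the slopes become integers, but keep measuring weights in $z$. The projections onto the summands $s^j\mathcal O_{\hat y}$ commute with $T$. So the algebra of $T$-finite elements upstairs is $\mathcal P\otimes K_r$, with the induced filtration. The same holds for formal elements.

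Thus $\operatorname{gr}\mathcal P\otimes K_r$ is a graded polynomial algebra with generators of weights $\mu_i$. Let $I$ be the ideal of positive weights in $\operatorname{gr}\mathcal P$. Choose homogeneous elements lifting a basis of $I/I^2$. They have weights $\mu_i$ and generate $\operatorname{gr}\mathcal P$. Comparing dimensions in each weight shows that they generate it freely.

Lift them to elements $\phi_i\in\mathcal P_{\le\mu_i}$. These generate $\mathcal P$ freely and give the stated filtration. Over $K_r$ they differ from the coordinates of Lemma 8 by a polynomial automorphism. Hence they form a coordinate system, and the formal statement descends. ∎

**Proof of Theorem A.** Choose a basis $\hat x$ of $\hat y$, of length $m$, and put $L=K\langle\hat x\rangle=K\langle\hat y\rangle$. Lemma 6 gives a system $(\hat x,F_1)$. By Lemma 7, all its slopes are positive.

Write $\hat y=h(\hat x)$. Independence gives $F\circ h=h^\tau\circ F_1$, and hence
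$$F'(\hat y)\,h'(\hat x)=\tau(h'(\hat x))\,F_1'(\hat x).$$
The matrix $h'(\hat x)$ is injective, because $\hat x$ is a subtuple of $\hat y$. So the slopes of $F_1$ occur, with multiplicity, among the positive slopes of $F$. This bounds $m$.

Evaluation is an isomorphism $\mathcal O_{\hat x}\to L$ taking $T$ to $\tau$. It therefore takes $\mathcal P$ onto $L\cap\mathcal H$. The values $\hat\phi$ of the coordinates in Proposition 9 have the required properties.

By Lemma 6, $\mathcal N$ is a field closed under analytic substitution. Each of its elements has the stated form, with $\hat u=z^{-N}(\hat\phi-\hat\phi_{\le N})$. The converse holds because $\mathcal H\subset\mathcal N$. ∎

## 5. Proof of Theorem B

On a field $L=K\langle\hat\phi\rangle$ as in Theorem A, define
$$S_c\big(f(\hat\phi)\big)=f(S_c\hat\phi),\qquad f\in\mathcal O_{\hat\phi},$$
using Proposition 3 on the right. This is well defined because $\hat\phi$ is independent. By Lemma 4, it is a $K$-algebra morphism that respects analytic substitution and has the correct asymptotic expansions. It agrees with Proposition 3 on $L\cap\mathcal H$, since that algebra is $K[\hat\phi]$.

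Suppose $L\subset L'$. The two maps agree on $\hat\phi$ and both respect substitution, so they agree on $L$. In particular, the map does not depend on the choice of $\hat\phi$. We obtain a morphism on $\mathcal N$ satisfying properties 1 and 3. It commutes with $\tau$, because
$$S_c\big(\tau(f(\hat\phi))\big)=f^\tau(S_c\tau\hat\phi)=f^\tau(\tau S_c\hat\phi)=\tau\big(f(S_c\hat\phi)\big).$$

It remains to prove property 2, which we do by the usual Ramis–Sibuya argument. We may assume that $\varepsilon$ is small. Choose $\bar c'$ at distance more than $2\varepsilon$ from $\bar c$.

For large $\nu$, the $\hat\phi_i$ are coordinates of a formal solution of the dual module $\mathcal P_{\le\nu}^*$. By the proof of Theorem A, the positive slopes of this module are at least $\mu$. So estimate (1) applies to $\hat\phi$. The mean value inequality for the convergent function expressing $\hat f$ then gives, for some $k$,
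$$S_c\hat f-S_{c'}\hat f=O\big(|z|^{-k}\mathbf e_\mu(z)\big)\qquad(\varepsilon/2\le\Delta_c\le\varepsilon).$$

Choose a smooth function $\chi$ on $E$, equal to $0$ where $\Delta_c\le\varepsilon/2$ and to $1$ where $\Delta_c\ge\varepsilon$. The function
$$f^*=\chi S_c\hat f+(1-\chi)S_{c'}\hat f$$
is smooth and bounded on some punctured disc $0<|z|\le2\rho$. It is asymptotic to $\hat f$, and $\bar\partial f^*=O(|z|^{-k-1}\mathbf e_\mu)$. The Cauchy–Pompeiu formula gives
$$f^*(z)=h(z)-\frac1\pi\iint_{|t|<2\rho}\frac{\bar\partial f^*(t)}{t-z}\,dA(t),$$
with $h$ holomorphic on $|z|<2\rho$. Insert
$$\frac1{t-z}=\sum_{j<N}\frac{z^j}{t^{j+1}}+\frac{z^N}{t^N(t-z)}.$$
The integral of $1/|t-z|$ over the disc is uniformly bounded, and
$$\sup_t|t|^{-N-k-1}\mathbf e_\mu(t)\le|q|^{(N+k+1)^2/(2\mu)}.$$
So on $|z|<\rho$, the function $f^*$ differs from a polynomial of degree less than $N$ by at most $C^{N+1}|q|^{N^2/(2\mu)}|z|^N$. By uniqueness of asymptotic expansions, this polynomial is the truncation of $\hat f$. Finally, $f^*=S_c\hat f$ where $\Delta_c\ge\varepsilon$. ∎

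## 6. Proof of Theorem C

Let $F_0$ be a homogeneous model, with operator $T_0$ on $R=K[u]=\bigoplus R_\nu$. Filter $R_\nu$ by powers of the ideal $(u)$. The graded pieces are the weight $\nu$ parts of symmetric powers of $(u)/(u)^2$. Hence $R_\nu$ is isoclinic of weight $\nu$.

This has two consequences. By Proposition 9 and a dimension count, the algebra $\mathcal P$ of the model is $R$. Also, $0$ is the only formal solution of the model: evaluation at a solution is a morphism $R_\nu\otimes\hat K\to\hat K$, which must vanish for $\nu>0$.

On the group $G$ of §1.3, put $\Phi(g)=F_0^{-1}\circ g^\tau\circ F_0$. On automorphisms of $R$, this is conjugation by $T_0$. The Lie algebra of $G$ is $\mathfrak g=\bigoplus_{\delta>0}\mathfrak g_\delta$, where $\mathfrak g_\delta$ has basis
$$u^k\,\partial/\partial u_i,\qquad \mu_i-k\cdot\boldsymbol\mu=\delta.$$
The space $\mathfrak g_\delta$ is a submodule of $\bigoplus_{\nu\le\max\mu_i}\operatorname{Hom}(R_\nu,R_{\nu-\delta})$, so it is isoclinic of slope $\delta$.

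Proposition 2 therefore applies, and its sheaf $\Lambda$ is the Stokes sheaf of §1.3. The equation $\Phi(t)=at$ reads $t^\tau\circ F_0=(F_0\circ a)\circ t$. Let $\hat g_a\in G(\hat K)$ be its unique formal solution.

**Part 1.** Given a system with positive slopes, take the coordinates $\phi$ of Proposition 9. The action of $T$ on $\operatorname{gr}\mathcal P$ defines a homogeneous model $F_0$. The system is $F_0$ plus terms of lower weight, so it equals $F_0\circ a$ with $a\in G(K)$. Its formal solution is $\hat g_a(0)$, because $F_0$ has only the formal solution $0$.

**Part 2.** Fix $F_0$, and consider a system with a formal isomorphism $\hat g$ from $F_0$. It has the same slopes as $F_0$. By Proposition 9, $\hat g$ induces an isomorphism of the algebras of $T$-finite formal elements,
$$\mathcal P\otimes\hat K\longrightarrow R\otimes\hat K.$$
By (L2), the associated graded map comes from an isomorphism $\operatorname{gr}\mathcal P\to R$ over $K$. Lift each $u_i$ through it to $\phi_i\in\mathcal P_{\le\mu_i}$. In these coordinates the system is $F_0\circ a$, and $\hat g$ belongs to $G(\hat K)$. Hence $\hat g=\hat g_a$. So every class in $\mathcal F(F_0)$ comes from some $a\in G(K)$.

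Two elements $a,b$ give the same class exactly when $\hat g_b\circ\hat g_a^{-1}$ is analytic. By (4), this means that it lies in $G(K)$. By Proposition 2(c), this is equivalent to $a\sim b$. Proposition 2(b) now gives
$$\mathcal F(F_0)\simeq G(K)/{\sim}\ \simeq H^1(E,\Lambda).$$

To identify the cocycle, let $G$ act on the pure module $M_0=(R_{\le\max\mu_i})^*$. This representation $\pi$ is $\Phi$-equivariant, and the coefficients of $g$ are entries of $\pi(g)$. Let $A_0$ be the matrix of $M_0$, and let $M$ be the module with matrix $A_0\pi(a)$. Uniqueness and the functoriality of $W$ give $\pi(\hat g_a)=\hat\Gamma_M$ and $\pi(t_c)=\Gamma_M$. Thus $S_c\hat g_a=t_c$ is a section of $\mathcal T_a$, and the stated cocycle represents this torsor.

**Part 3.** This is the bijection $H^1(E,\Lambda)\simeq W(\mathfrak g)$ of Proposition 2. By Lemma 1,
$$\dim W(\mathfrak g)=\sum_{\delta>0}\delta\dim\mathfrak g_\delta=\sum_{i,k}\max(0,\ \mu_i-k\cdot\boldsymbol\mu).\qquad∎$$
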